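\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\FF{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\mm{{\mathfrak m}}
\def\div{\operatorname{div}}
\def\Div{\operatorname{Div}}
\def\Pic{\operatorname{Pic}}
\def\Cl{\operatorname{Cl}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}

\title[Factorially graded rings without finiteness assumptions]
{Factorially graded rings of complexity one without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study algebras over an algebraically closed field with a factorial
grading of complexity one, without assuming that they are finitely
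generated, normal or pointed. Let the grading group be finitely
generated. In positive characteristic, we show that such an algebra is
finitely generated if and only if its units of degree zero have finite
rank modulo constants, and then it is defined by trinomials. In any
characteristic, it is finitely generated over its part of degree zero,
and it is defined by trinomials if and only if the grading stays
factorial over a larger algebraically closed field. This covers all
countably generated algebras of this kind over the complex numbers.
\end{abstract}

\maketitle

\section{Statement of the results}

This note asks to what extent unique factorization forces a graded
algebra to be finitely generated. Throughout, $\KK$ is an algebraically
closed field of any characteristic, $K$ is an abelian group and
$R=\bigoplus_K R_w$ is a nonzero commutative $K$-graded $\KK$-algebra.
A homogeneous nonzero nonunit is {\em $K$-prime\/} if it cannot divide a
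product of two homogeneous elements without dividing one of them. We
call the grading {\em factorial\/} if no nonzero homogeneous element is
a zero divisor and all homogeneous nonzero nonunits are products of
$K$-primes. It is {\em effective\/} if the $w$ with $R_w\ne0$ generate
$K$. For a factorial grading, the quotients of homogeneous elements of
equal degree form a field $F(R)$, and the {\em complexity\/} is the
transcendence degree of $F(R)$ over $\KK$. For an effectively graded
affine domain, this number equals $\dim(R)-\operatorname{rk}(K)$.

Finitely generated normal domains with a factorial grading of complexity
one and only constant homogeneous units are well understood. For free
$K$ and $R_0=\KK$, they were described by Mori~\cite{Mo} and
Ishida~\cite{Is} in dimensions two and three, and by Hausen, Herppich
and S\"u{\ss}~\cite{HaHeSu} in any dimension in characteristic zero.
Still in characteristic zero, Hausen and Herppich~\cite{HaHe} admitted
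torsion in $K$, and Hausen and Wrobel~\cite{HaWr} removed the condition
$R_0=\KK$. Freudenburg and Nagamine~\cite{FrNa} treated free $K$ and
$R_0=\KK$ in any characteristic, building on~\cite{DaFrNa}. Using a
theorem of Knop~\cite{Kn}, they could also replace finite generation by
unirationality.

In all these results, the hypotheses make $F(R)$ the function field of a
curve. We drop finite generation, normality and the condition $R_0=\KK$
simultaneously. Then $F(R)$ may be an infinite algebraic extension of
$\KK(t)$, and our main task is to exclude this. The difficulty lies in
the case $R_0\ne\KK$ and is present already for $K=0$.

We first extend the construction of~\cite{HaHe,HaWr}, allowing units and
infinite data. Take an abelian group $M$ and a set $I$, and put
$$
E := M\oplus\ZZ^{(I)},\qquad
E^+ := M\oplus\NN^{(I)},\qquad
\KK[E^+]=\KK[M][T_i;\; i\in I].
$$
We write $\chi^e$ for the monomial with exponent $e\in E$. Let
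$A\subseteq\KK^2$ be a set of at least two pairwise linearly independent
vectors, and let $l=(l_a)_{a\in A}$ be a family in $E^+$ such that
\begin{enumerate}
\item[(A1)] each variable $T_i$ occurs in at most one of the monomials
$\chi^{l_a}$,
\item[(A2)] if $n\in\ZZ^{(A)}$ satisfies $\sum n_a=0$ and
$\sum n_al_a=0$, then $n=0$.
\end{enumerate}
For $a,b,c\in A$, consider
$$
g_{a,b,c} := \det(b,c)\chi^{l_a}+\det(c,a)\chi^{l_b}+\det(a,b)\chi^{l_c}.
$$
If $\Lambda\subseteq E$ is the subgroup generated by the differences
$l_a-l_b$, then
$$
R(A,l) := \KK[E^+]\,/\,\bangle{g_{a,b,c};\; a,b,c\in A}
$$
is graded by $E/\Lambda$. A $K$-graded algebra is {\em trinomial\/} if
it is isomorphic to some $R(A,l)$, compatibly with an isomorphism
$K\cong E/\Lambda$. The data are {\em finite\/} if $A$ is finite and $E$
is finitely generated. Finite data with $M=0$ give the algebras
of~\cite{HaHe} if no $l_a$ vanishes, and those of Type~1 in~\cite{HaWr}
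otherwise.

Let $\varrho(R)$ denote the rank of the abelian group $R_0^*/\KK^*$. The
first theorem reduces our problem to the rationality of $F(R)$.

\begin{theorem}\label{thm:rational}
An effectively $K$-graded $\KK$-algebra $R$ is trinomial if and only if
its grading is factorial and $F(R)\cong\KK(t)$ over $\KK$. In this case,
the data can be chosen such that
\begin{enumerate}
\item[(i)] $M$ is the group of homogeneous units of $R$ modulo $\KK^*$,
\item[(ii)] they are finite, provided that $K$ is finitely generated and
$\varrho(R)$ is finite.
\end{enumerate}
\end{theorem}

\begin{example}
In characteristic $p>0$, the vectors $(1,0),(1,1),(0,1)$ and the
monomials $T_0^p,T_1^p,T_2^p$ give
$\KK[T_0,T_1,T_2]/\bangle{T_0^p-T_1^p+T_2^p}$. This algebra is
factorially graded by $\ZZ\oplus(\ZZ/p\ZZ)^2$, although it is not
reduced. For an example with infinite data, let $\Gamma\subseteq\KK$ be
infinite, let $A$ consist of $(0,1)$ and the $(1,-c)$ with $c\in\Gamma$,
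and let $I$ be empty. If $l_{(0,1)}=0$ and the other $l_a$ form a basis
of $M$, we obtain the trivially graded algebra
$\KK[t,(t-c)^{-1};\; c\in\Gamma]$.
\end{example}

Our main result says that in positive characteristic a condition on the
units is all one needs.

\begin{theorem}\label{thm:charp}
Let $\KK$ be of positive characteristic, and let $R$ be any
$\KK$-algebra with an effective factorial $K$-grading of complexity one.
\begin{enumerate}
\item[(i)] If $K$ is finitely generated, then the following are
equivalent: $\varrho(R)$ is finite; $R$ is finitely generated; $R$ is
trinomial with finite data.
\item[(ii)] If the torsion subgroup of $K$ is finite and all homogeneous
units of $R$ are constant, then $R$ is trinomial with $M=0$.
\end{enumerate}
\end{theorem}

In particular, in positive characteristic the equations
of~\cite{HaHe,HaWr} describe all these algebras with finitely generated
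$K$ and constant homogeneous units. The next result holds in every
characteristic. We write $|\KK|$ for the cardinality of~$\KK$.

\begin{theorem}\label{thm:anychar}
Let $K$ be finitely generated, and let $R$ be any $\KK$-algebra with an
effective factorial $K$-grading of complexity one.
\begin{enumerate}
\item[(i)] The ring $R_0$ is a field or a Dedekind domain, and $R$ is a
finitely generated $R_0$-algebra. In particular, $R$ is noetherian.
\item[(ii)] Let $\KK'\supsetneq\KK$ be an algebraically closed field.
Then $R$ is trinomial if and only if the $K$-grading of
$R\otimes_\KK\KK'$ is factorial.
\item[(iii)] Each of the following conditions implies that $R$ is
trinomial:
\begin{enumerate}
\item[(a)] the $\KK$-algebra $R_0$ is generated by fewer than $|\KK|$
elements;
\item[(b)] $\varrho(R)<|\KK|$, and either $\KK$ has positive
characteristic or the field $F(R)$ is finitely generated over $\KK$;
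\item[(c)] all homogeneous units are constant, and some $R_w$ has a
two-dimensional subspace whose nonzero elements have a bounded number of
nonassociated $K$-prime factors.
\end{enumerate}
\end{enumerate}
\end{theorem}

Over an uncountable field, condition~(a) holds whenever $R$ is countably
generated. Condition~(c) holds for all finite data with $M=0$, so it
characterizes finite generation when the homogeneous units are constant.
We have not been able to decide whether Theorem~\ref{thm:charp} holds in
characteristic zero with no extra condition.
Remark~\ref{rem:char0} shows what a counterexample would have to contain.

Our method also has consequences for ungraded rings. The second one
below is a version of L\"uroth's theorem.

\begin{corollary}\label{cor:dedekind}
Let $\KK$ be of characteristic $p>0$, and let $B\supseteq\KK$ be a
Dedekind domain of transcendence degree one which is not a field. Then
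$B$ is a finitely generated $\KK$-algebra if and only if $B^*/(B^*)^p$
and $\Cl(B)[p]$ are finite. If $B$ is a principal ideal domain with
$B^*=\KK^*$, then $B\cong\KK[t]$.
\end{corollary}

\begin{corollary}\label{cor:lueroth}
Let $\KK$ be of positive characteristic, and let $B\supseteq\KK$ be any
unique factorization domain with $B^*=\KK^*$. Then every extension of
$\KK$ of transcendence degree one inside the quotient field of $B$ is of
the form $\KK(t)$.
\end{corollary}

\begin{remark}
Let $C$ be an elliptic curve. The trivially graded field $\KK(C)$ shows
that the bound $|\KK|$ in (a) and (b) is optimal. The $\Pic(C)$-graded
Cox ring of $C$ has the effective divisors as its nonzero homogeneous
elements up to scalars. So the condition on torsion in
Theorem~\ref{thm:charp}~(ii) cannot be dropped.

A classical construction shows that finite generation fails in
complexity two. Take $y\in\KK[[x]]$ transcendental over $\KK(x)$, and
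give $B:=\KK[x^{\pm1},y]\cap\KK[[x]]$ the trivial grading. The nonzero
elements of $B$ factor uniquely into a constant, a power of $x$ and
primes of $\KK[x^{\pm1},y]$ normalized to lie in $1+x\KK[[x]]$. Thus $B$
is factorial with $B^*=\KK^*$. It has transcendence degree two and
$B/xB=\KK$, so it is not finitely generated.
\end{remark}

\section{Proof of the results}

We begin with the two directions of Theorem~\ref{thm:rational}. For
other approaches to the factoriality of finite trinomial data,
see~\cite{HaHe,Be,DaFrNa}. We view the vectors of $\KK^2$ as the linear
forms of a polynomial ring $\KK[x,y]$.

\begin{proposition}\label{prop:construction}
There is a homomorphism $\varphi\colon\KK[x,y]\to R(A,l)$ with
$\varphi(a)=\chi^{l_a}$ for all $a\in A$, and every homogeneous element
of $R(A,l)$ equals $\chi^e\varphi(h)$ for some $e\in E^+$ and some form
$h$. The grading is effective and factorial, the group of homogeneous
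units is $\KK^*\times M$, and $F(R(A,l))\cong\KK(x/y)$.
\end{proposition}

\begin{proof}
Define $\varphi$ on two vectors of $A$. It takes the required values on
the others because of the relations $g_{a,b,c}$ and the identity
\begin{equation}\label{eq:cramer}
\det(b,c)a+\det(c,a)b+\det(a,b)c=0.
\end{equation}
Let $e_1,\ldots,e_s\in E^+$ be congruent modulo $\Lambda$. Write
$e_j=e_1+\sum_a n_{ja}l_a$ with $\sum_a n_{ja}=0$, and set
$m_a:=\min_j n_{ja}$ and $e:=e_1+\sum_a m_al_a$. By (A1), each
$I$-coordinate of $e$ agrees with that of some $e_j$. Hence $e\in E^+$
and
$$
\chi^{e_j}=\chi^e\,\varphi\Bigl(\prod\nolimits_a a^{\,n_{ja}-m_a}\Bigr).
$$
The forms on the right all have the same degree. This gives the stated
shape of the homogeneous elements.

Set $F:=\KK(x/y)$. By (A2), there is a homomorphism $\Lambda\to F^*$
sending $\sum n_al_a$ to $\prod a^{n_a}$ whenever $\sum n_a=0$. The
algebra $Q:=F\otimes_{\KK[\Lambda]}\KK[E]$ is graded by $E/\Lambda$, and
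each of its components is a one-dimensional $F$-vector space spanned by
a unit $\chi^e$. By~\eqref{eq:cramer}, the $g_{a,b,c}$ vanish in $Q$.
Fix $a_0\in A$. For a nonzero form $h$ of degree $d$, the resulting
graded map $R(A,l)\to Q$ sends $\chi^e\varphi(h)$ to the unit
$(h/a_0^d)\chi^{e+dl_{a_0}}$. So this map is injective, no nonzero
homogeneous element of $R(A,l)$ is a zero divisor, the grading is
effective, and $F(R(A,l))=F$.

Let $A'$ contain one nonzero vector from each line through the origin
that does not meet $A$. Splitting $h$ into linear factors, we write any
nonzero homogeneous element as
$$
c\,\chi^e\prod_{b\in A'}\varphi(b)^{m_b},\qquad
c\in\KK^*,\quad e\in E^+,\quad m\in\NN^{(A')}.
$$
To see uniqueness, suppose that such a product equals $1$ in $Q$, now
with $e\in E$ and $m\in\ZZ^{(A')}$. Then
$e+(\sum m_b)l_{a_0}=\sum n_al_a$ with $\sum n_a=0$, and
$c\prod a^{n_a}\prod(b/a_0)^{m_b}=1$ holds in $F$. This forces $m=0$,
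then $n=0$, and finally $e=0$ and $c=1$. Thus the nonzero homogeneous
elements form the monoid $\KK^*\times M\times\NN^{(I)}\times\NN^{(A')}$.
Divisibility in this monoid agrees with divisibility in the ring, and
the remaining assertions follow.
\end{proof}

Now let $R$ carry any effective factorial $K$-grading. Let $U$ be its
group of homogeneous units and $P$ a set of representatives of the
$K$-primes up to association. The group $Q^\times$ of quotients of
nonzero homogeneous elements is $U\times\ZZ^{(P)}$. We denote by
$\nu_q(f)$ the exponent of $q\in P$ in $f\in Q^\times$.

\begin{proposition}\label{prop:converse}
If $F(R)=\KK(t)$, then $R$ is trinomial, with data satisfying
{\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:rational}.
\end{proposition}

\begin{proof}
Write $t=f_1/f_2$ with $f_1,f_2$ homogeneous of the same degree and
without common $K$-prime factor. For $a=(c_1,c_2)\ne0$, the element
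$f_a:=c_1f_1+c_2f_2$ is nonzero. If $a,b$ are linearly independent, then
$f_a,f_b$ have no common $K$-prime factor. Call the line $\KK a$ special
if it is a coordinate axis or $f_a$ is not $K$-prime. Let $A'$ contain
one nonzero vector from each nonspecial line. We may assume that $P$
contains the $f_b$ with $b\in A'$, and we let $I$ be the rest of $P$.

Since $\KK^*$ is divisible, it has a complement $M$ in $U$. We write the
resulting embedding of $E=M\oplus\ZZ^{(I)}$ into $Q^\times$ as
$e\mapsto z^e$. Every special line contains a unique vector $a$ such
that $f_a=z^{l_a}$ with $l_a\in E^+$. Let $A$ be the set of these
vectors. Then (A1) holds by coprimality, and (A2) holds by unique
factorization in $\KK[t]$. By~\eqref{eq:cramer}, the assignment
$\chi^e\mapsto z^e$ defines a homomorphism $\psi\colon R(A,l)\to R$. Its
image contains $U$ and $P$, so it is surjective.

The degree map $E\to K$ is surjective, as all the $f_a$ have the same
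degree, and its kernel contains $\Lambda$. Conversely, if $z^e$ has
degree zero, then factoring it in $\KK(t)$ gives
$$
z^e=c\prod_{a\in A}f_a^{n_a}\prod_{b\in A'}f_b^{m_b},\qquad
c\in\KK^*,\quad\sum n_a+\sum m_b=0.
$$
Comparing the exponents of the primes $f_b$ yields $m=0$, and hence
$e\in\Lambda$. Thus $K\cong E/\Lambda$ and $\psi$ is graded. It sends
$\chi^e\varphi(h)$ to $z^eh(f_1,f_2)$, which is nonzero for $h\ne0$. By
Proposition~\ref{prop:construction}, it is injective.

Suppose that $K$ is finitely generated and $\varrho(R)$ is finite. Let
$I_a\subseteq I$ be the set of primes dividing $f_a$, let
$l_a'\in\ZZ^{I_a}$ be their exponent vector, and let $I_0$ be the
complement of all the $I_a$. Then
$$
\ZZ^{(I_0)}\oplus\bigoplus_{a\in A}\ZZ^{I_a}/\ZZ l_a'
$$
is a quotient of $K$. So almost all summands vanish, that is, for almost
all $a\in A$ the element $f_a$ is $K$-prime or a unit. The first case
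occurs at most twice. The second occurs at most $\varrho(R)+1$ times,
since the quotients of these units by a fixed one of them are
independent in $R_0^*/\KK^*$. Hence $A$ is finite. Therefore $\Lambda$
is finitely generated, and so is $E$.
\end{proof}

We turn to the rationality of $F(R)$. As in~\cite{Mo,HaSu}, we relate
the $K$-primes to the points of a curve, but now a whole tower of curves
has to be considered. Let $F$ be any field of transcendence degree one
over $\KK$. A {\em divisor map\/} on $F$ is a homomorphism
$\nu\colon F^*\to\ZZ^{(P)}$, for some set $P$, whose components $\nu_q$
are valuations of $F$ over $\KK$. They may be trivial and need not be
surjective. We put
$$
\OO(\nu):=\{0\}\cup\{f\in F^*;\;\nu(f)\ge0\},\qquad
\Cl(\nu):=\ZZ^{(P)}/\nu(F^*),
$$
and let $\varrho(\nu)$ be the rank of
$\OO(\nu)^*/\KK^*=\ker(\nu)/\KK^*$. If $R$ has complexity one, then the
exponents of the $K$-primes define a divisor map on $F(R)$ with
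\begin{equation}\label{eq:dictionary}
\OO(\nu)=R_0,\qquad \Cl(\nu)=Q^\times/F(R)^*U=K/\deg(U).
\end{equation}

By a {\em curve in $F$\/} we mean a connected smooth projective curve
$C$ together with a $\KK$-embedding $\KK(C)\subseteq F$. As $F$ is
algebraic over $\KK(C)$, every nontrivial $\nu_q$ restricts to
$e_q\operatorname{ord}_{x_q}$ with an integer $e_q\ge1$ and a point
$x_q\in C$, the {\em center\/} of~$q$. Looking at a function vanishing
at $x\in C$, we see that $x$ is the center of only finitely many~$q$.
Let $S(C)\subseteq C$ be the set of points that are not centers. The
homomorphism
$$
\nu^*\colon\Div(C)\to\ZZ^{(P)},\qquad x\mapsto\sum_{x_q=x}e_q\,q
$$
sends $\div(f)$ to $\nu(f)$, and its kernel consists of the divisors
supported on $S(C)$. A function on $C$ lies in $\OO(\nu)$ if and only if
all its poles are in $S(C)$. By Riemann--Roch, every $s\in S(C)$ is thus
the only pole of some element of $\OO(\nu)\cap\KK(C)$.

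\begin{proposition}\label{prop:degree}
Let $t\in F\setminus\KK$, and for $c\in\KK$ set
$N(c):=\sum_q\max(\nu_q(t-c),0)$.
\begin{enumerate}
\item[(i)] If $C$ is a curve in $F$ with $t\in\KK(C)$ and
$c\notin t(S(C))$, then $[\KK(C):\KK(t)]\le N(c)$.
\item[(ii)] Suppose there is a cardinal $\kappa<|\KK|$ such that
$|S(C)|\le\kappa$ for all curves $C$ in $F$ with $t\in\KK(C)$. Then $F$
is finite over $\KK(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The degree in (i) is that of the divisor of zeros of $t-c$. Each zero
$x$ is the center of some $q$, and then
$\operatorname{ord}_x(t-c)\le\nu_q(t-c)$. This proves (i).

For (ii), note that $\KK$ is the increasing union of the sets
$\{c;\;N(c)\le N\}$, $N\in\NN$. As $\kappa<|\KK|$, there is an $N$ for
which this set has more than $\kappa$ elements. It is then contained in
none of the sets $t(S(C))$. By (i), every finite extension of $\KK(t)$
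in $F$ has degree at most $N$.
\end{proof}

The next statement is the key to Theorem~\ref{thm:charp}. We use a
classical idea of Kummer theory: punctures of a curve produce functions
whose orders at all other points are divisible by $p$. In characteristic
$p$, these functions cannot become $p$-th powers higher up in the tower.
Recall that $\Pic^0(C)$ is divisible, also by $p$, that its $n$-torsion
is finite for every $n$, and that its torsion subgroup is infinite
unless $C$ is rational; see~\cite[Section~6]{Mu}.

\begin{proposition}\label{prop:charp}
Let $\KK$ be of characteristic $p>0$, and set
$$
h:=\dim_{\FF_p}\OO(\nu)^*/(\OO(\nu)^*)^p+\dim_{\FF_p}\Cl(\nu)[p].
$$
If $\nu\ne0$ and $h<|\KK|$, then $F=\KK(C)$ for a curve $C$ with
$|S(C)|\le h+1$. Moreover, the first summand of $h$ is at most
$\varrho(\nu)$, and $\varrho(\nu)<|\KK|$ implies $\nu\ne0$.
\end{proposition}

\begin{proof}
Consider the $\FF_p$-vector space $V:=\nu^{-1}(p\ZZ^{(P)})/(F^*)^p$.
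Sending $f$ to the class of $\nu(f)/p$ gives an exact sequence
$$
\OO(\nu)^*/(\OO(\nu)^*)^p\longrightarrow V\longrightarrow\Cl(\nu)[p],
$$
so $\dim V\le h$. Since $\nu\ne0$, there is a $t\in F\setminus F^p$. Let
$C$ be any curve in $F$ whose function field $L$ contains $t$. The field
$L\cap F^p$ contains $L^p$ but not $t$. As $[L:L^p]=p$, we conclude
$$
L\cap F^p=L^p.
$$
Suppose that $S(C)$ is not empty, and fix $s_0\in S(C)$. By divisibility
of $\Pic^0(C)$, for every other $s\in S(C)$ there are $f_s\in L^*$ and a
divisor $D_s$ with
$$
\div(f_s)=s-s_0+pD_s.
$$
Then $\nu(f_s)=p\,\nu^*D_s$, so $f_s$ defines an element of $V$. If a
finite product $\prod f_s^{n_s}$ is a $p$-th power in $F$, then it is
one in $L$, and its order at $s$ shows that $p$ divides $n_s$. Thus the
$f_s$ are linearly independent in $V$, and $|S(C)|\le h+1$. This bound
does not depend on $C$, so Proposition~\ref{prop:degree}~(ii) gives the
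first assertion.

The group $\KK^*$ is divisible and $\OO(\nu)^*/\KK^*$ is torsion free.
Elements of a torsion free group that are independent modulo $p$ are
independent over $\ZZ$, which bounds the first summand of $h$. Finally,
if $\nu=0$, then the $t-c$ with $c\in\KK$ are independent units for any
$t\in F\setminus\KK$, and $\varrho(\nu)\ge|\KK|$.
\end{proof}

Suppose for the moment that $F=\KK(C)$. Let $G$ be the free abelian
group of divisors of degree zero supported on $S(C)$. The properties of
$\nu^*$ give an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow\OO(\nu)^*/\KK^*\longrightarrow G\longrightarrow
\Pic^0(C)\longrightarrow\Cl(\nu).
\end{equation}
If $\Cl(\nu)$ is finitely generated, then the last map vanishes, because
$\Pic^0(C)$ is divisible.

\begin{proposition}\label{prop:genus}
Let $F=\KK(C)$. Then $C$ is rational in each of the following cases:
\begin{enumerate}
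\item[(i)] $S(C)$ and the torsion subgroup of $\Cl(\nu)$ are finite;
\item[(ii)] $\Cl(\nu)$ is finitely generated and $\varrho(\nu)<|\KK|$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), the group $G$ is finitely generated. By~\eqref{eq:exact},
the torsion subgroup of $\Pic^0(C)$ is finite, and so $C$ is rational.

In case (ii), we have $\Pic^0(C)=G/G'$ with $G'$ free of rank
$\varrho(\nu)$. Fix a basis of $G$. Then $G'$ lies in the span $G''$ of
fewer than $|\KK|$ basis elements. The group $G/G''$ is free and
divisible, hence trivial. So $\Pic^0(C)$ is generated by fewer than
$|\KK|$ elements. For countable $\KK$, it is then finitely generated and
divisible, hence trivial. For uncountable $\KK$, it has fewer than
$|\KK|$ elements. In neither case does $C$ embed into $\Pic^0(C)$, so
$C$ has genus zero.
\end{proof}

For condition~(c) of Theorem~\ref{thm:anychar}, we need another
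argument. It produces units from translates of an ample divisor on the
Jacobian.

\begin{proposition}\label{prop:theta}
Suppose that $\OO(\nu)^*=\KK^*$ and that the torsion subgroup of
$\Cl(\nu)$ is finite. Let $C$ be a curve in $F$ and $N$ an integer such
that each point of $C$ is the center of at most $N$ elements of $P$.
Then $C$ is rational.
\end{proposition}

\begin{proof}
Assume that $C$ has genus $g>0$, and embed it into its Jacobian $J$. Let
$H$ be a very ample divisor on $J$ and $\delta:=H\cdot C$. Choose a
prime $m$ different from the characteristic such that $\Cl(\nu)[m]=0$
and $m^2>(N+1)\delta$. The inverse image $C'\subseteq J$ of $C$ under
multiplication by $m$ is a connected \'etale Galois cover of $C$ with
group $J[m]\cong(\ZZ/m\ZZ)^{2g}$; see~\cite[Section~9]{Mi}.

By Kummer theory, $\KK(C')$ is generated over $\KK(C)$ by $m$-th roots
of functions $f$ with $\div(f)=m\Delta$ for some divisor $\Delta$. The
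class of $\nu^*\Delta$ lies in $\Cl(\nu)[m]=0$. So $\nu^*\Delta=\nu(f')$
with $f'\in F^*$, and $(f')^m/f$ is constant. Thus $f$ is an $m$-th
power in $F$, and we can embed $\KK(C')$ into $F$ over $\KK(C)$.

Take $H$ effective and not containing $C'$, and let $D$ be its
restriction to $C'$. The pullback of $H$ under multiplication by $m$ is
numerically equivalent to $m^2H$, so $D$ has degree $d:=\delta m^{2g-2}$.
For $\tau\in J[m]$, let $D_\tau$ be the translate of $D$ by $\tau$. For
each point $y$ of $D$, at most $N$ of the points $y+\tau$ are centers,
since they all lie over the same point of $C$. Hence the number of
$\tau$ such that $D_\tau$ is supported on $S(C')$ is at least
$$
m^{2g}-Nd>d.
$$
The stabilizer of $D$ in $J[m]$ acts freely on the support of $D$, so it
has at most $d$ elements. We therefore find $D_\tau\ne D_{\tau'}$, both
supported on $S(C')$. By the theorem of the square,
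$m(D_\tau-D_{\tau'})$ is principal. It is thus the divisor of a
nonconstant unit of $\OO(\nu)$, a contradiction.
\end{proof}

The last ingredient concerns finite generation over the part of degree
zero.

\begin{proposition}\label{prop:relative}
Let $R$ and $K$ be as in Theorem~\ref{thm:anychar}, and suppose
$R_0\ne\KK$. Then $R_0$ is a field or a Dedekind domain, its quotient
field is $F(R)$, and $R$ is finitely generated over $R_0$.
\end{proposition}

\begin{proof}
For $t\in R_0\setminus\KK$, the ring $R_0=\OO(\nu)$ contains the
integral closure of $\KK[t]$ in $F(R)$. So its quotient field is $F(R)$,
and it is a Krull domain. Its dimension is bounded by its transcendence
degree. Hence it is a field or a Dedekind domain.

Let $P_*$ be the set of $q\in P$ such that $\nu_q$ is trivial on $F(R)$.
For any other $q$, the restriction of $\nu_q$ to $F(R)$ is $e_q$ times
the normalized valuation of a nonzero maximal ideal of $R_0$, with
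$e_q\ge1$. For a maximal ideal $\mm$, let $P_\mm$ be the finite set of
$q$ belonging to $\mm$ in this way; it is empty if $\mm=0$.
By~\eqref{eq:dictionary},
$$
\ZZ^{(P_*)}\oplus\bigoplus_\mm\ZZ^{P_\mm}/\ZZ\,(e_q)_{q\in P_\mm}
$$
is a quotient of $K$. So $P_*$ is finite, and for $\mm$ outside a finite
set $\Sigma$, the set $P_\mm$ has at most one element $q$, which
satisfies $e_q=1$.

The nonzero homogeneous elements of $R_\mm:=R\otimes_{R_0}(R_0)_\mm$ are
the $f\in Q^\times$ with $\nu_q(f)\ge0$ for all $q\in P_*\cup P_\mm$.
Indeed, the other negative exponents can be cleared by an element of
$R_0\setminus\mm$. Thus $R_\mm$ is generated by $P_*\cup P_\mm$ and its
homogeneous units. Let $K_\mm\subseteq K$ be the group of degrees of
these units. For $\mm\notin\Sigma$, a prime in $P_\mm$ is associated in
$R_\mm$ to a uniformizer of $(R_0)_\mm$, which has degree zero. Hence
$$
K_\mm=\{\deg(f);\; f\in Q^\times,\ \nu_q(f)=0\text{ for all }q\in P_*\}
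\qquad\text{for }\mm\notin\Sigma.
$$
So only finitely many groups $K_\mm$ occur, and some finite
$W\subseteq K$ contains monoid generators for each of them. Let $R'$ be
the $R_0$-subalgebra generated by $P_*$, the $P_\mm$ with $\mm\in\Sigma$
and the $R_w$ with $w\in W$. For every $\mm$, the localization $R'_\mm$
contains all homogeneous units of $R_\mm$ as well as $P_*\cup P_\mm$.
Therefore $R'=R$.

It remains to see that each $R_w$ is a finite $R_0$-module. Given
$0\ne f\in R_w$, choose $0\ne r\in R_0$ with $\nu_q(r)\ge\nu_q(f)$ for
all $q\notin P_*$. Then multiplication by $r/f$ identifies $R_w$ with an
ideal of $R_0$.
\end{proof}

We can now put the pieces together. Theorem~\ref{thm:rational} is the
combination of Propositions~\ref{prop:construction}
and~\ref{prop:converse}. In the next two proofs, $\nu$ is the divisor
map on $F=F(R)$ from~\eqref{eq:dictionary}.

\begin{proof}[Proof of Theorem~\ref{thm:anychar}]
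The group $\Cl(\nu)$ is finitely generated. We start with (iii). By
Theorem~\ref{thm:rational}, we have to show that $F$ is rational.

Under condition (b), the field $F$ is finitely generated, either by
assumption or by Proposition~\ref{prop:charp}. It is rational by
Proposition~\ref{prop:genus}~(ii).

Assume (a). If $R_0=\KK$, then $S(C)$ is empty for all curves in $F$, so
$F$ is finitely generated by Proposition~\ref{prop:degree}~(ii). If
$R_0\ne\KK$ is finitely generated, then $F=\KK(C)$ by
Proposition~\ref{prop:relative}, and $S(C)$ is finite, as each of its
points is a pole of a generator. In both cases, \eqref{eq:exact} shows
that $\varrho(R)$ is finite. In the remaining case, $\KK$ is uncountable
and $\kappa:=\dim_\KK R_0<|\KK|$. Functions with distinct single poles
are linearly independent, so $|S(C)|\le\kappa$ for all curves in $F$.
Then $F$ is finitely generated by Proposition~\ref{prop:degree}~(ii),
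and $\varrho(R)\le\kappa$ by~\eqref{eq:exact}. Thus (a) implies (b).

Assume (c). Let $f_1,f_2$ be a basis of the subspace, $N$ the bound and
$t:=f_1/f_2$. Let $C$ be a curve in $F$ with $t\in\KK(C)$. A prime with
center $x\in C$ divides $f_1-t(x)f_2$ if $t(x)\ne\infty$, and it divides
$f_2$ otherwise. So $x$ is the center of at most $N$ primes, and $C$ is
rational by Proposition~\ref{prop:theta}. Two points of $S(C)$ would now
give a nonconstant unit of $R_0$, so $|S(C)|\le1$. By
Proposition~\ref{prop:degree}~(ii), the field $F$ is the function field
of one of these rational curves.

Assertion (i) is Proposition~\ref{prop:relative} if $R_0\ne\KK$. If
$R_0=\KK$, it follows from (iii) and Theorem~\ref{thm:rational}~(ii).

We prove (ii). If $R$ is trinomial, then $R':=R\otimes_\KK\KK'$ is
trinomial over $\KK'$ with the same data, and hence factorially graded.
Conversely, let the grading of $R'$ be factorial. Then $F(R')$ is the
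quotient field of $F\otimes_\KK\KK'$. So $R'$ has complexity one over
$\KK'$, and every curve $C$ in $F$ gives a curve $C_{\KK'}$ in $F(R')$.

We claim that $S(C_{\KK'})\subseteq C(\KK)$. A point $s\in S(C_{\KK'})$
is the only pole of some function $f\in R'_0=R_0\otimes_\KK\KK'$. This
$f$ is a $\KK'$-linear combination of functions on some curve $C_1$ in
$F$ covering $C$. So all its poles on $(C_1)_{\KK'}$ are $\KK$-rational,
and hence $s$ is too.

Now fix $t\in F\setminus\KK$ and $c\in\KK'\setminus\KK$. By the claim,
Proposition~\ref{prop:degree}~(i) applies over $\KK'$ and gives
$$
[\KK(C):\KK(t)]=[\KK'(C_{\KK'}):\KK'(t)]\le N(c)
$$
for all curves $C$ in $F$ with $t\in\KK(C)$. Thus $F=\KK(C)$ for some
$C$. By~\eqref{eq:exact} for $R'$ and the claim, every class in
$\Pic^0(C_{\KK'})$ is represented by a divisor supported on $C(\KK)$. So
the Jacobian of $C$ has the same points over $\KK$ and over $\KK'$. It
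is therefore trivial, $F$ is rational, and Theorem~\ref{thm:rational}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
Consider (i). If $\varrho(R)$ is finite, then $F$ is rational by
Propositions~\ref{prop:charp} and~\ref{prop:genus}. By
Theorem~\ref{thm:rational}, the algebra $R$ is trinomial with finite
data. Such an algebra is clearly finitely generated. If $R$ is finitely
generated, then so is $R_0$ by Gordan's lemma, and we saw in the
preceding proof that $\varrho(R)$ is then finite.

In (ii), we have $\OO(\nu)^*=\KK^*$ and $\Cl(\nu)=K$. So
Proposition~\ref{prop:charp} applies with finite $h$ and gives
$F=\KK(C)$ with $S(C)$ finite. We conclude by
Proposition~\ref{prop:genus}~(i) and Theorem~\ref{thm:rational}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dedekind}]
The maximal ideals of $B$ define a divisor map $\nu\ne0$ on its quotient
field with $\OO(\nu)=B$ and $\Cl(\nu)=\Cl(B)$. If the two groups are
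finite, then by Proposition~\ref{prop:charp} the ring $B$ is the
coordinate ring of an affine curve $C\setminus S(C)$. Conversely, if $B$
is finitely generated, then it is such a coordinate ring. In that case
$B^*/\KK^*$ is finitely generated, and $\Cl(B)$ is the quotient of
$\Pic(C)$ by a finitely generated subgroup, so both groups are finite.
If $B$ is principal with $B^*=\KK^*$, then $h=0$. So $S(C)$ is a single
point, and $C$ is rational by Proposition~\ref{prop:genus}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lueroth}]
By L\"uroth's theorem, we may assume that the given field $F$ is
algebraically closed in the quotient field $L$ of $B$. The primes of $B$
define a divisor map $\nu$ on $F$ with kernel $\KK^*$ and
$\Cl(\nu)=L^*/F^*$. The latter group is torsion free. Thus $F$ is
rational by Propositions~\ref{prop:charp} and~\ref{prop:genus}~(i).
\end{proof}

\begin{remark}\label{rem:char0}
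Suppose that $R$ is a counterexample to Theorem~\ref{thm:charp}~(ii) in
characteristic zero with $K$ torsion free. Then some curve $C$ in $F(R)$
is not rational. Otherwise all $S(C)$ would have at most one element,
and $F(R)$ would be rational by Proposition~\ref{prop:degree}. The
Kummer step in the proof of Proposition~\ref{prop:theta} now works for
every prime $m$, so all solvable \'etale covers of $C$ are curves in
$F(R)$. On the other hand, there is no elliptic curve in $F(R)$: for
$g=1$ one can take for $H$ the origin in that proof, and then only the
finitely many primes centered at the origin matter. Hence $C$ is a curve
of genus at least two none of whose solvable \'etale covers maps onto an
elliptic curve. This ties the remaining case to the unramified
correspondences studied by Bogomolov and Tschinkel~\cite{BoTs}.
\end{remark}

\end{document}
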